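# A short real-variable proof of the Kenig–Wang estimates for planar equations with unbounded drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig and Wang proved lower bounds at infinity for real solutions of $\Delta u+W\cdot\nabla u=0$ in $\mathbb R^2$ with $W\in L^p$, $2\le p<\infty$. We prove their theorem by integrating one calculus identity against one explicit test function. The argument covers $p=2$ and $p>2$ together. It uses no complex analysis, singular integrals, Trudinger inequality or Carleman estimate. For $p=2$, it also gives the bound $R^{-C}$ for solutions of polynomial growth.

## 1. Introduction

We consider real solutions of

$$\Delta u+W\cdot\nabla u=0 \tag{1}$$

in the plane, where $W$ is a real vector field. Write $B_r(a)$ for the open disc of radius $r$ about $a$, and put

$$B_r=B_r(0),\qquad M(z_0)=\sup_{B_1(z_0)}|u|.$$

**Theorem 1** (Kenig–Wang [KW, Theorem 1.1]). *Let $2\le p<\infty$ and $\|W\|_{L^p(\mathbb R^2)}\le K$. Let $u\in W^{2,p}_{\rm loc}(\mathbb R^2)$ solve (1), with $|u|\le C_0$. There is $C=C(p,K,C_0)$ such that the following hold whenever $|z_0|=R\ge2$.*

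*(i) If $p>2$ and $|\nabla u(0)|=1$, then $M(z_0)\ge\exp(-CR^{1-2/p}\log R)$.*

*(ii) If $p=2$ and $\int_{B_1}|\nabla u|^2\ge1$, then $M(z_0)\ge R^{-C}$.*

### Earlier proofs

Kenig and Wang follow the method that Kenig, Silvestre and Wang [KSW] used for $p=\infty$. They derive a $\bar\partial$-equation for $g=u_x-iu_y$ and factor $g=e^wh$, where $h$ is holomorphic and $w$ is a Cauchy transform. They then apply Hadamard's three-circle theorem to $h$. For $p=2$ the function $w$ may be unbounded, and a separate, longer argument based on Trudinger's inequality is needed.

The later proofs I know treat more general equations and keep the reduction to a first-order complex equation. Guo and Kar [GK] and Davey and Wang [DW] use Beltrami equations and generalized three-circle theorems. Davey, Kenig and Wang [DKW] use the Cauchy transform, a Carleman estimate and the exponential integrability lemma of [KW]. For $W\in L^2$ and solutions of polynomial growth, [GK, Theorem 1.1(iii)] and [DW, Theorem 6(b)] give lower bounds of the form $\exp(-C(\log R)^2)$.

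### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. Besides basic properties of Sobolev functions, it uses only integration by parts and the inequalities of Hölder, Minkowski and Jensen. It compares with [KW] as follows.

| In [KW] | Here |
|---|---|
| The $\bar\partial$-equation and the factorization $g=e^wh$ | The calculus identity (3) |
| Three-circle theorem and interior estimates for $h$ | One nonnegative test function and Jensen's inequality |
| For $p>2$: the $L^\infty$ bound for the Cauchy transform | Hölder's inequality |
| For $p=2$: the $W^{1,2}$ bound for the Cauchy transform, the Trudinger and Poincaré inequalities, and a dyadic chain of averages | The one-line estimate (8) |

For $p=2$ we prove two statements, each of which implies Theorem 1(ii).

**Theorem 2.** *Let $\|W\|_{L^2(\mathbb R^2)}\le K$, and let $u\in W^{2,2}_{\rm loc}(\mathbb R^2)$ solve (1).*

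*(a) If $u$ is bounded, then $u$ is constant.*

*(b) If $|u(z)|\le C_0(1+|z|)^N$ for some $N\ge0$, and $\int_{B_1}|\nabla u|^2\ge1$, then $M(z_0)\ge R^{-C}$ for $|z_0|=R\ge2$, where $C=C(K,C_0,N)$.*

By (a), the hypotheses of Theorem 1(ii) are never satisfied. I do not claim (a) as a new result. It also follows from Caccioppoli's inequality and the Liouville theorem of Brown and Uhlmann [BU, Corollary 3.11] for $\bar\partial$-equations with $L^2$ coefficients. That theorem is not used here.

Part (b), proved in Section 5, gives Theorem 1(ii) without relying on this vacuity. For equation (1) it improves the bound $\exp(-C(\log R)^2)$ quoted above. Section 5 also recovers the local vanishing-order estimates of [KW].

**Sources of the ideas.** Identity (3) is a regularized form of the classical planar identity

$$\Delta\log|\nabla u|=\operatorname{div}\big(\Delta u\,\nabla u/|\nabla u|^2\big),$$

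which holds away from critical points. The use of an equation for $\log|\nabla u|$ to bound gradients from below goes back at least to Alessandrini [A]. The regularization means that we need no information about the critical set. The test function is modelled on the proof of the two-constants theorem of potential theory.

**Notation.** A *density* is a bounded, compactly supported function $\mu\ge0$ with $\int\mu=1$. We write

$$\|\nabla u\|_\mu=\Big(\int|\nabla u|^2\mu\Big)^{1/2}.$$

The letters $E,F$ denote bounded measurable sets of positive area, and $m_E=\mathbf 1_E/|E|$. Constants $C$ may change from line to line.

## 2. An inequality for the gradient

**Lemma 3.** *Let $u\in W^{2,2}_{\rm loc}(\Omega)$ solve (1) in an open set $\Omega$, with $W\in L^2_{\rm loc}(\Omega)$. Suppose that $0\le\psi\in C^1_c(\Omega)$ satisfies*

$$\Delta\psi=\theta\mu+(1-\theta)\nu-m_E$$

*in distributions, where $0\le\theta<1$ and $\mu,\nu,m_E$ are densities supported in $\Omega$. If $|\nabla u|\ge\lambda>0$ on $E$, then*

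$$\lambda\le\|\nabla u\|_\mu^{\theta}\,\|\nabla u\|_\nu^{1-\theta}\,\exp\int|W||\nabla\psi|. \tag{2}$$

*Proof.* Fix $\varepsilon>0$ and put

$$s=|\nabla u|^2+\varepsilon,\qquad H=D^2u,\qquad A=(\Delta u)I-H=\begin{pmatrix}u_{yy}&-u_{xy}\\-u_{xy}&u_{xx}\end{pmatrix}.$$

First let $u$ be any smooth real function. The columns of $A$ are divergence free, $AH=(\det H)I$, and $\nabla s=2H\nabla u$. Hence

$$\operatorname{div}\frac{A\nabla u}{s}=\frac{2\det H}{s}-\frac{2|\nabla u|^2\det H}{s^2}=\frac{2\varepsilon\det H}{s^2}.$$

Since $\nabla\log\sqrt s=H\nabla u/s=(\Delta u\,\nabla u-A\nabla u)/s$, integration by parts gives

$$\int\nabla\log\sqrt s\cdot\nabla\psi=\int\frac{\Delta u\,\nabla u\cdot\nabla\psi}{s}+\int\frac{2\varepsilon\det H}{s^2}\,\psi. \tag{3}$$

This extends to $u\in W^{2,2}_{\rm loc}$ by mollification. Indeed, apart from the factor $\psi$ or $\nabla\psi$, each term is a bounded continuous function of $\nabla u$ times a linear or quadratic expression in $H$. Along a subsequence the first factor converges boundedly almost everywhere, and the second converges in $L^1_{\rm loc}$.

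Now use the equation. Since $H$ is real and symmetric,

$$4\det H\le(\Delta u)^2\le|W|^2|\nabla u|^2.$$

As $\psi\ge0$, the right side of (3) is at most

$$\int|W||\nabla\psi|+\frac12\int\frac{\varepsilon|\nabla u|^2}{s^2}\,|W|^2\psi.$$

The quotient $\varepsilon|\nabla u|^2/s^2$ is at most $1$ and tends to $0$ pointwise as $\varepsilon\to0$, including where $\nabla u=0$. So the last integral tends to $0$ by dominated convergence.

The left side of (3) equals $-\int(\log\sqrt s)\,\Delta\psi$. By Jensen's inequality, this is at least

$$\log\lambda-\frac\theta2\log\big(\|\nabla u\|_\mu^2+\varepsilon\big)-\frac{1-\theta}2\log\big(\|\nabla u\|_\nu^2+\varepsilon\big).$$

Rearrange, exponentiate and let $\varepsilon\to0$. ∎

## 3. The test function

For $t>0$ define

$$G_t(z)=\frac1{2\pi}\Big(\log\frac t{|z|}-\frac12+\frac{|z|^2}{2t^2}\Big)\mathbf 1_{B_t}(z).$$

This function is radially decreasing, and it vanishes together with its gradient on $|z|=t$. Direct computation gives

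$$\Delta G_t=m_{B_t}-\delta_0,\qquad 0\le G_t\le\mathbf 1_{B_t}\log\frac t{|z|},\qquad|\nabla G_t|\le\frac{\mathbf 1_{B_t}}{|z|}.$$

Since $G_t\in W^{1,1}$ and $m_E$ is bounded, $m_E*G_t\in C^1_c$.

We need two bounds on this convolution. For $p>2$ and $p'=p/(p-1)$, Minkowski's inequality gives

$$\|\nabla(m_E*G_t)\|_{L^{p'}}\le\|\nabla G_t\|_{L^{p'}}\le C_p\,t^{1-2/p}. \tag{4}$$

Also $e^{G_t}\le1+\mathbf 1_{B_t}\,t/|z|$, so Jensen's inequality gives

$$m_E*G_t\le\log\big(m_E*e^{G_t}\big)\le L_t(E):=\log\Big(1+\frac{2\pi t^2}{|E|}\Big). \tag{5}$$

**Proposition 4.** *Let $u,W,\Omega$ be as in Lemma 3, with $\overline{B_{5t}}\subset\Omega$ and $\|W\|_{L^p(B_{5t})}\le K$. Let $E,F\subset B_t$, and suppose $|\nabla u|\ge\lambda>0$ on $E$. Then for $0\le\theta\le1/(100L_t(F))$,*

$$\lambda\le\|\nabla u\|_{m_F}^{\theta}\Big(\frac{\|\nabla u\|_{L^2(B_{5t})}}t\Big)^{1-\theta}e^{K\Lambda},\qquad
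\Lambda=\begin{cases}C_p\,t^{1-2/p},&p>2,\\[2pt] \sqrt{L_{4t}(E)},&p=2.\end{cases} \tag{6}$$

*Proof.* Put

$$\psi=m_E*G_{4t}-\theta\,m_F*G_t,\qquad\nu=\frac{m_E*m_{B_{4t}}-\theta\,m_F*m_{B_t}}{1-\theta}. \tag{7}$$

Both vanish outside $B_{5t}$. We have $\int\nu=1$ and $\Delta\psi=\theta m_F+(1-\theta)\nu-m_E$. Also $\theta\le1/100$, because $L_t(F)\ge\log3$.

We check that $\psi,\nu\ge0$. The subtracted terms in (7) vanish outside $B_{2t}$, so let $z\in B_{2t}$. Then $z-E\subset B_{3t}$, and hence

$$m_E*G_{4t}(z)\ge\frac1{2\pi}\Big(\log\frac43-\frac7{32}\Big)>\frac1{100}\ge\theta\,m_F*G_t(z),$$

where the last step uses (5). Likewise,

$$m_E*m_{B_{4t}}(z)=\frac1{16\pi t^2}\ge\frac\theta{\pi t^2}\ge\theta\,m_F*m_{B_t}(z).$$

Thus Lemma 3 applies with $\mu=m_F$. Since $\nu\le t^{-2}\mathbf 1_{B_{5t}}$ and $\int|W||\nabla\psi|\le K\|\nabla\psi\|_{L^{p'}}$, it remains to show that $\|\nabla\psi\|_{L^{p'}}\le\Lambda$. For $p>2$ this follows from (4). For $p=2$, (5) gives

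$$\int|\nabla\psi|^2=-\int\psi\,\Delta\psi\le\int\psi\,m_E\le L_{4t}(E). \tag{8}$$

This proves (6). ∎

## 4. Proof of Theorem 1

We first record Caccioppoli's inequality. Take $\eta\in C_c^\infty(B_r(a))$ with $0\le\eta\le1$, $\eta=1$ on $B_{3r/4}(a)$ and $|\nabla\eta|\le C/r$. Multiplying (1) by $\eta^2u$ and integrating gives

$$\int\eta^2|\nabla u|^2=\int u\,\eta\nabla u\cdot(\eta W-2\nabla\eta).$$

By Hölder's inequality, with an absolute constant $C$,

$$\|\nabla u\|_{L^2(B_{3r/4}(a))}\le C\,(1+Kr^{1-2/p})\sup_{B_r(a)}|u|. \tag{9}$$

**Proof of (i).** Since $p>2$, the gradient $\nabla u$ is continuous. So $|\nabla u|\ge1/2$ on some disc $E\subset B_1$. Apply Proposition 4 with

$$t=2R,\qquad F=B_{3/4}(z_0),\qquad\frac1\theta=100L_t(F)\le C\log R.$$

The size of $E$ does not enter (6) when $p>2$. By (9), we have $\|\nabla u\|_{m_F}\le CM(z_0)$ and $t^{-1}\|\nabla u\|_{L^2(B_{5t})}\le C$. Therefore

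$$\frac12\le C\,M(z_0)^\theta\exp(CR^{1-2/p}),$$

with $C=C(p,K,C_0)$. Raising this to the power $1/\theta$ gives $M(z_0)\ge\exp(-CR^{1-2/p}\log R)$. ∎

**Proof of Theorem 2(a), and hence of (ii).** Letting $r\to\infty$ in (9) shows that $\nabla u\in L^2(\mathbb R^2)$. If $u$ is not constant, then $|\nabla u|\ge\lambda>0$ on some bounded set $E$ of positive area. For all large $t$, Proposition 4 with $F=E$ and $\theta=0$ gives

$$\lambda\le\frac{\|\nabla u\|_{L^2(\mathbb R^2)}}t\,\exp\Big(K\sqrt{\log(1+32\pi t^2/|E|)}\Big).$$

The right side tends to $0$ as $t\to\infty$, a contradiction. ∎

The proof of Theorem 1 is complete.

## 5. Polynomial growth and local estimates

This section gives a second, quantitative proof of (ii), which does not use Theorem 2(a). Write $D(t)=\|\nabla u\|_{L^2(B_t)}$.

**Corollary 5.** *Let $u,W,t,F$ be as in Proposition 4 with $p=2$, and let $\theta=1/(100L_t(F))$. Then, with an absolute constant $C$,*

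$$D(t)\le Ce^{K^2}\big(t\,\|\nabla u\|_{m_F}\big)^\theta D(5t)^{1-\theta}. \tag{10}$$

*Proof.* The case $D(t)=0$ is trivial. Otherwise replace $u$, $W$, $F$ by $u(tz)/D(t)$, $tW(tz)$, $F/t$. This preserves $K$ and $\theta$, so we may assume $t=D(t)=1$.

Let $E_\lambda=\{z\in B_1:|\nabla u|\ge\lambda\}$. Some $\lambda>0$ satisfies $\lambda^3|E_\lambda|\ge1/16$, since otherwise

$$1=\int_0^\infty2\lambda|E_\lambda|\,d\lambda\le\frac\pi{16}+\int_{1/4}^\infty\frac{d\lambda}{8\lambda^2}=\frac\pi{16}+\frac12<1.$$

For this $\lambda$ put $L=L_4(E_\lambda)$. Then $e^L\le33\pi/|E_\lambda|\le C\lambda^3$, so

$$\lambda e^{-K\sqrt L}\ge C^{-1}e^{L/3-K\sqrt L}\ge C^{-1}e^{-3K^2/4}.$$

Now apply (6) with $E=E_\lambda$. ∎

**Proof of Theorem 2(b).** By (9) and the hypotheses, $1\le D(t)\le Ct^N$ for $t\ge1$.

We choose a good scale by the usual pigeonhole argument. Let $n=\lceil\log R\rceil$, and consider the $n$ ratios $D(5t)/D(t)$ with $t=2R\cdot5^j$, $0\le j<n$. Their product is at most

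$$C(2R\cdot5^n)^N\le C_1^n,\qquad C_1=C_1(K,C_0,N).$$

So $D(5t)\le C_1D(t)$ for some $t$ with $2R\le t\le R^C$.

Apply (10) with this $t$ and $F=B_{3/4}(z_0)$. Then $1/\theta\le C\log R$, and $\|\nabla u\|_{m_F}\le CM(z_0)$ by (9). We obtain

$$D(t)\le C\,(tM(z_0))^\theta D(t)^{1-\theta}.$$

Hence $1\le D(t)\le C^{1/\theta}\,t\,M(z_0)\le R^{C}M(z_0)$. ∎

**The local estimates** [KW, Theorems 2.1 and 3.1]. Let $u\in W^{2,p}_{\rm loc}(B_8)$ solve (1), with $\|W\|_{L^p(B_8)}\le K$ and $|u|\le C_0$. Let $0<r\le1/2$, $t=6/5$ and $F=B_{3r/4}$. Then $1/\theta=100L_t(F)\le C\log(1/r)$, and (9) gives

$$\|\nabla u\|_{m_F}\le C(1+K)\,r^{-1}\sup_{B_r}|u|,\qquad D(6)\le C(1+K)C_0.$$

- If $p>2$ and $\sup_{B_1}|\nabla u|\ge1$, then (6) with $\lambda=1/2$ gives $\sup_{B_r}|u|\ge r^{C_1+C_2K}$.
- If $p=2$ and $D(6/5)\ge1$, then (10) gives $\sup_{B_r}|u|\ge r^{C_1+C_2K^2}$.

In both cases $C_1$ depends only on $C_0$, and $C_2$ only on $p$.

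**Two examples.** The hypotheses of Theorem 1(i) can be satisfied. Take $0<\delta<1-2/p$ and $f(r)=\int_0^r(1+\tau^2)^{-(1+\delta)/2}\,d\tau$. In polar coordinates, $u=f(r)\cos\varphi$ is smooth and bounded, and $|\nabla u(0)|=1$. It solves (1) with

$$W=-\frac{f''+f'/r-f/r^2}{f'}\,\frac zr.$$

This field is bounded and is $O(r^{\delta-1})$ at infinity, so it belongs to $L^p$.

In Theorem 2(b), a negative power of $R$ is the best possible form of a uniform bound. For an integer $N\ge3$, the harmonic polynomial $u=\operatorname{Re}\big[z(1-z/z_0)^{N-1}\big]$ satisfies the hypotheses with $C_0=1$ and $W=0$, and it has $M(z_0)\le2R^{2-N}$.

## References

Theorem numbers in [KW], [GK] and [DW] refer to the arXiv texts.

[A] G. Alessandrini, *Critical points of solutions of elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **14** (1987), 229–256.

[BU] R. M. Brown and G. Uhlmann, *Uniqueness in the inverse conductivity problem for nonsmooth conductivities in two dimensions*, Comm. Partial Differential Equations **22** (1997), 1009–1027.

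[DKW] B. Davey, C. Kenig and J.-N. Wang, *Improved quantitative unique continuation for complex-valued drift equations in the plane*, arXiv:2004.00157.

[DW] B. Davey and J.-N. Wang, *Landis' conjecture for general second order elliptic equations with singular lower order terms in the plane*, arXiv:1709.09042.

[GK] C.-Y. Guo and M. Kar, *Quantitative uniqueness estimates for $p$-Laplace type equations in the plane*, arXiv:1512.00673.

[KSW] C. Kenig, L. Silvestre and J.-N. Wang, *On Landis' conjecture in the plane*, arXiv:1404.2496.

[KW] C. Kenig and J.-N. Wang, *Quantitative uniqueness estimates for second order elliptic equations with unbounded drift*, arXiv:1407.1536 (July 2014).
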